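\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}

\newcommand{\NM}{\vartriangleleft}
\newcommand{\I}{\mathrm{I}_\pi}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Weights and vertices in $\pi$-separable groups via Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
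Let $Q$ be a $\pi'$-subgroup of a finite $\pi$-separable group $G$. Chang and Jin proved
that $G$ has at most as many irreducible $\pi$-partial characters with vertex $Q$ as
$\pi'$-weights with first component $Q$, and gave a sufficient condition for equality.
We prove both results without the theorems of Dade, Puig and Lewis on character triples,
so that neither the classification of endo-permutation modules nor the Isaacs
correspondence is needed. The main tool is a count of the Jordan blocks of one
nilpotent matrix.
\end{abstract}

\maketitle

%%%----------------------------------------------------------
\section{Introduction}

Let $\pi$ be a set of primes, and let $G$ be a finite $\pi$-separable group.
A {\bf $\pi'$-weight} of $G$ consists of a $\pi'$-subgroup $Q$ and a character
$\tau\in\Irr(\NN_G(Q)/Q)$ with $\tau(1)_{\pi'}=|\NN_G(Q):Q|_{\pi'}$.
When $\pi'$ is a single prime, these are the objects counted in Alperin's weight conjecture.

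Isaacs and Navarro \cite{IN1995} approached that conjecture by attaching to each irreducible
$\pi$-partial character of $G$ a conjugacy class of $\pi'$-subgroups, its {\bf vertices}.
If $\I(G|Q)$ denotes the set of those with vertex $Q$, then $|\I(\NN_G(Q)|Q)|$ counts the
$\pi'$-weights with first component $Q$ (see \cite[Lemma 6.28]{I2018}).
The $p$-solvable case of the conjecture therefore follows from their theorem below.

\begin{thm}[Isaacs--Navarro]
If the Hall $\pi'$-subgroups of the $\pi$-separable group $G$ are nilpotent, then
$|\I(G|Q)|=|\I(\NN_G(Q)|Q)|$ for all $\pi'$-subgroups $Q$.
\end{thm}

They predicted that one inequality survives without the nilpotency assumption.
Chang and Jin \cite{CJ2024} established this, together with a criterion for equality.
Our aim is to give a simpler proof of their two theorems.

\begin{thmA}[Chang--Jin]\label{thm:A}
Every $\pi'$-subgroup $Q$ of a $\pi$-separable group $G$ satisfies
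$$|\I(G|Q)|\le |\I(\NN_G(Q)|Q)|.$$
\end{thmA}

\begin{thmA}[Chang--Jin]\label{thm:B}
Equality holds in Theorem \ref{thm:A} provided that
\begin{equation}\label{star}
Q<\NN_X(Q)\quad\text{for all $\pi'$-subgroups $X$ with } Q<X\le G. \tag{$*$}
\end{equation}
\end{thmA}

As in \cite{CJ2024}, one recovers Wolf's count \cite{W1990} of the set
$\mathrm{X}_\pi(G)$ of $\pi$-special characters.

\begin{corA}\label{cor:C}
If $Q$ is a Hall $\pi'$-subgroup of a $\pi$-separable group $G$, then
$$|\mathrm{X}_\pi(G)|=|\I(G|Q)|=|\I(\NN_G(Q)|Q)|=|\Irr(\NN_G(Q)/Q)|.$$
\end{corA}

The proof in \cite{CJ2024} is an induction, modeled on Navarro and Sambale \cite{NS2021},
whose difficulty lies in one quoted result \cite[Lemma 2.12]{CJ2024}: characters that
correspond under the Glauberman--Isaacs correspondence have isomorphic character triples.
For solvable $Q$ this is due to Dade \cite{D1980} and Puig \cite{P1986} (see also
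\cite{T2008,La}), and it rests on Dade's classification \cite{D1978} of the
endo-permutation modules of abelian $p$-groups. For nonsolvable $Q$ it is a theorem of
Lewis \cite{L1997} about the Isaacs correspondence \cite{I1973}. The more elementary
argument of Okuyama and Wajima \cite{OW1980} was enough for \cite{IN1995}, but the deeper
theory is already invoked in \cite{NS2021}.

We keep the induction of \cite{NS2021,CJ2024} and remove both of these inputs.
\begin{itemize}
\item The Dade--Puig theorem asserts that a certain cohomology class is trivial.
We show by linear algebra that the order of this class divides the number of Jordan blocks
of any given size of a certain nilpotent matrix (Lemma \ref{jordan}), and then observe
that the matrix has exactly one block of size $1$.
\item We go up by one chief factor at a time. A nonsolvable $Q$ then only has to act on a
group of odd order and class at most $2$, where it can be replaced by a group of order at
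most $2$ (Lemma \ref{involution}). So the nonsolvable case reduces to the solvable one.
\end{itemize}

Several ingredients have earlier sources. Generic Jordan types, including their behavior
under tensor products and on endotrivial modules, are studied in \cite{FPS2007,CFP2008};
we use a variant with one variable for each group element, and quote nothing from that
theory. The comparison of two Clifford classes on a multiplicity space is the setting of
Ladisch's magic representations \cite{La}. Automorphisms inverting a section of odd order
are familiar from the theory of fully ramified characters begun in \cite{I1973}.
To our knowledge, Lemma \ref{jordan} and the resulting proof of the Dade--Puig theorem are new.

Groups are finite and modules are finite-dimensional. We use textbook material from
\cite{I1976,I2008,I2018,N2018}, whose notation we follow, and, like \cite{CJ2024}, the
Feit--Thompson theorem.

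%%%----------------------------------------------------------
\section{Preliminaries}

Lemmas \ref{count} and \ref{transport} are known (compare \cite[Lemma 3.2]{NS2021} and
\cite[Lemmas 6.21 and 6.32]{I2018}), and we include their short proofs.
The new arguments begin in Section \ref{sec:jordan}.

\subsection{$\pi$-Partial characters and vertices}
Let $G$ be $\pi$-separable. A {\bf $\pi$-partial character} of $G$ is the restriction
$\chi^0$ of a character $\chi$ to the set $G^0$ of $\pi$-elements. Those that are not sums of
two others form the set $\I(G)$. A {\bf vertex} of $\varphi\in\I(G)$ is a Hall
$\pi'$-subgroup of any subgroup $U$ such that $\varphi=\psi^G$ for some $\psi\in\I(U)$ whose
degree is a $\pi$-number. For a normal $\pi$-subgroup $K$ and $\theta\in\Irr(K)$, let
$\I(G|\theta)$ consist of the $\varphi\in\I(G)$ such that $\theta$ is a constituent of
$\varphi_K$, and put $\I(G|Q,\theta)=\I(G|Q)\cap\I(G|\theta)$.

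We take the following foundational facts from
\cite[Theorems 3.3, 3.10, 5.11 and 5.17]{I2018}.
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item $\I(G)$ is a basis for the class functions on $G^0$.
\item If $L\NM G$ is a $\pi'$-subgroup, then inflation is a bijection $\I(G/L)\to\I(G)$.
\item Induction is a bijection $\I(G_\theta|\theta)\to\I(G|\theta)$, where $G_\theta$ is the
stabilizer of $\theta$. We write $\varphi_\theta$ for the preimage of $\varphi$.
\item Each $\varphi\in\I(G)$ has a vertex, and its vertices form one conjugacy class.
\end{enumerate}
Inflation commutes with induction. Hence, by (P4), the vertices of $\varphi$ in (P2) are the
full preimages of its vertices in $G/L$. In particular, \emph{every vertex contains every
normal $\pi'$-subgroup}.

\subsection{Counting with the Clifford correspondence}
We write $\Irr_Q(K)$ for the set of $Q$-invariant irreducible characters of $K$.

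\begin{lem}\label{count}
Let $Z\le K$ be normal $\pi$-subgroups of a $\pi$-separable group $G$, let
$\lambda\in\Irr(Z)$ be $G$-invariant, and let $Q$ be a $\pi'$-subgroup. If $\mathscr A$
represents the $\NN_G(Q)$-orbits on the members of $\Irr_Q(K)$ over $\lambda$, then
$$|\I(G|Q,\lambda)|=\sum_{\theta\in\mathscr A}|\I(G_\theta|Q,\theta)|.$$
\end{lem}

\begin{proof}
By transitivity of induction, a vertex of $\varphi_\theta$ is a vertex of $\varphi$.
So, by (P3), it suffices to show that for each $\varphi\in\I(G|Q,\lambda)$, the constituents
$\theta$ of $\varphi_K$ such that $\varphi_\theta$ has vertex $Q$ form a single
$\NN_G(Q)$-orbit. (They are then $Q$-invariant and lie over $\lambda$.)
The constituents of $\varphi_K$ form one $G$-orbit, and
$\varphi_{\theta^g}=(\varphi_\theta)^g$. Thus (P4) shows that such a $\theta$ exists, and its
$\NN_G(Q)$-conjugates have the same property. If $\theta$ and $\theta^g$ both have it, then
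$Q^g$ and $Q$ are vertices of $\varphi_{\theta^g}$. So $gh\in\NN_G(Q)$ for some
$h\in G_{\theta^g}$, and $\theta^g=\theta^{gh}$.
\end{proof}

\subsection{Vertices and Clifford classes}\label{sec:class}
Let $(G,K,\theta)$ be a {\bf character triple}, that is, $K\NM G$ and $\theta\in\Irr(K)$ is
$G$-invariant. A representation affording $\theta$ extends to a projective representation
$\cP$ of $G$ with $\cP(xg)=\cP(x)\cP(g)$ and $\cP(gx)=\cP(g)\cP(x)$ for $x\in K$ and $g\in G$.
We say that $\cP$ is {\bf associated} with $\theta$. Its factor set $\alpha$ is defined on
$G/K$, and the class $[\theta]$ of $\alpha$ in $H^2(G/K,\mathbb C^\times)$ depends only on
$\theta$ \cite[Chapter 11]{I1976}. We may scale $\cP$ to have determinant $1$ on a transversal
for $K$. Taking determinants then gives $\alpha^{\theta(1)|K|}=1$, so we can always arrange that
\begin{equation}\label{norm}
\alpha^{|K|^2}=1.
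\end{equation}

\begin{lem}\label{transport}
Let $(G,K,\theta)$ and $(G^*,K^*,\theta^*)$ be character triples, where $G$ and $G^*$ are
$\pi$-separable and $K$ and $K^*$ are $\pi$-groups. Let $Q\le G$ and $Q^*\le G^*$ be
$\pi'$-subgroups. If some isomorphism $G/K\to G^*/K^*$ matches $[\theta]$ with $[\theta^*]$ and
$QK/K$ with $Q^*K^*/K^*$, then $|\I(G|Q,\theta)|=|\I(G^*|Q^*,\theta^*)|$.
\end{lem}

\begin{proof}
Choose associated projective representations $\cP$ and $\cP^*$ with the same factor set
$\alpha$, and let $\tau$ and $\tau^*$ be their traces. For $K\le U\le G$, let $U^*$ be the
corresponding subgroup of $G^*$, and let $\Ch(U|\theta)$ be the set of characters of $U$ that
restrict to multiples of $\theta$. By Clifford's tensor decomposition
\cite[Chapter 10]{N2018}, its members are exactly the products $\tau\xi$, where $\xi$ is the
trace of a projective representation of $U/K$ with factor set $\alpha^{-1}$.

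Since $\cP(K)$ spans the full matrix algebra, $\tau$ is nonzero somewhere on each coset of
$K$, and so $\tau\xi$ determines $\xi$. Hence $\tau\xi\mapsto\tau^*\xi$ is an additive
bijection $\Ch(U|\theta)\to\Ch(U^*|\theta^*)$. These bijections preserve $\pi'$-parts of
degrees. They commute with restriction, and thus with induction by Frobenius reciprocity.
As $U^0$ is the full preimage of $(U/K)^0$, the functions $(\tau\xi)^0$ and $\xi^0$ also
determine each other. So the bijections descend to $\pi$-partial characters, and by
additivity they carry $\I(U|\theta)$ onto $\I(U^*|\theta^*)$.

In the definition of a vertex of $\varphi\in\I(G|\theta)$, we may replace $(U,\psi)$ by
$(KU,\psi^{KU})$. Thus $Q$ is a vertex of $\varphi$ if and only if $\varphi=\psi^G$ for some
$U\ge KQ$ and $\psi\in\I(U|\theta)$ with $|U:KQ|$ and $\psi(1)$ both $\pi$-numbers.
Our bijections respect this condition.
\end{proof}

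\subsection{Generic Jordan blocks}\label{sec:jordan}
Let $A$ be an elementary abelian $p$-group and $k$ a field of characteristic $p$.
Let $R=k[t_a: a\in A]$ be a polynomial ring with fraction field $F$, and put
$$u=\sum_{a\in A}t_a(a-1)\in FA .$$
Then $u^p=0$. By the {\bf generic blocks} of a $kA$-module $M$ we mean the Jordan blocks of
$u$ on $F\otimes_k M$. The generic blocks of a direct sum are those of its summands taken together.

\begin{lem}\label{free}
If $A$ acts on a finite set $\Omega$ without fixed points, then all generic blocks of
$k\Omega$ have size $p$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ is one orbit. Then some $a\in A$ has only cycles of length $p$ on
$\Omega$, and so $(a-1)^{p-1}$ has rank $|\Omega|/p$. Since $a-1$ is a specialization of $u$,
the rank of $u^{p-1}$ is at least $|\Omega|/p$. This rank is the number of blocks of size $p$.
\end{proof}

The next lemma is the key to the paper.

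\begin{lem}\label{jordan}
Let a group $S$ act on $A$, and let $M\ne0$ be a $kA$-module. Suppose that $T:S\to\GL(M)$ is a
projective representation with factor set $\beta$ such that
$$T(s)(am)=s(a)\,T(s)m\qquad(s\in S,\ a\in A,\ m\in M).$$
Let $d$ be the order of the class of $\beta$ in $H^2(S,k^\times)$. Then, for every $kA$-module
$M'$, the number of generic blocks of $M\otimes_k M'$ of any given size is divisible by $d$.
\end{lem}

\begin{proof}
\emph{Step 1. The assertion holds for $M$ itself.}

Let $S$ act on $R$ and $F$ by $s(t_a)=t_{s(a)}$. The semilinear maps $s\otimes T(s)$ of
$F\otimes M$ commute with $u$. So they preserve the image of $u^j$, for any $j\ge0$.
Let $r=r_j$ be the dimension of this image. Its $r$th exterior power is a line in
$F\otimes\bigwedge^rM$. Since $R$ is a unique factorization domain, this line meets
$R\otimes\bigwedge^rM$ in $Rv$, where $v$ is a vector with coprime polynomial coordinates.
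Each map $s\otimes\bigwedge^rT(s)$ carries $Rv$ onto itself, and hence sends $v$ to $c(s)v$
with $c(s)\in R^\times=k^\times$. Composing two of these maps gives
$$c(s)c(s')=\beta(s,s')^r\,c(ss').$$
So $d$ divides every $r_j$. The number of blocks of size $j$ is $r_{j-1}-2r_j+r_{j+1}$.

\smallskip
\emph{Step 2. The assertion holds for $M\otimes M'$.}

Let $\rho:A\to\GL_n(k)$ be the representation on $M$, so that $u$ has matrix
$Y=\sum_a t_a(\rho(a)-I)$ on $F\otimes M$. By Step 1, the Jordan form $J$ of $Y$ is a direct sum
of $d$ equal matrices with entries $0$ and $1$. Clearing denominators, we find $B\in\Mat_n(R)$
with $YB=BJ$ and $\det B\ne0$.

Apply the $k$-algebra homomorphism $R\to FA$ given by $t_a\mapsto t_aa$, and denote it by a hat.
Then $\hat Y\hat B=\hat BJ$. The ring $FA$ is commutative and local, and $\det\hat B$ has
augmentation $\det B\neq0$, so $\hat B$ is invertible. Now identify $F\otimes M\otimes M'$ with
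the space of columns $(F\otimes M')^n$, on which $\Mat_n(FA)$ acts. The action of $u$ is given
by the matrix
$$\sum_a t_a\bigl(a\rho(a)-I\bigr)=\hat Y+uI=\hat B\,(J+uI)\,\hat B^{-1},$$
and $J+uI$ is a direct sum of $d$ equal matrices.
\end{proof}

\subsection{Above the Glauberman correspondence}
Let a $p$-group $A$ act on a $p'$-group $K$, and put $C=\CC_K(A)$. Glauberman's theorem
\cite[Theorem 13.1]{I1976} says that for $\theta\in\Irr_A(K)$, exactly one
$\theta^*\in\Irr(C)$ has multiplicity prime to $p$ in $\theta_C$, and that
$\theta\mapsto\theta^*$ is a bijection $\Irr_A(K)\to\Irr(C)$.

We also use reduction modulo $p$, as in \cite[Chapter 15]{I1976}. Let $\mathcal O$ be the ring
of algebraic integers localized at a maximal ideal containing $p$. Its residue field $k$ is an
algebraic closure of $\mathbb F_p$, and the roots of unity of $p'$-order map isomorphically
onto $k^\times$. Every complex representation of a finite group can be written over
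$\mathcal O$. For a $p'$-group, reduction gives a bijection between the irreducible
representations over $\mathbb C$ and over $k$, up to equivalence.

We can now prove the form of the Dade--Puig theorem that we need.

\begin{thm}\label{dade}
Let $K\NM G$, let $A\le\Aut(K)$ be solvable of order prime to $|K|$, and put $C=\CC_K(A)$.
Let $N\le G$ satisfy $N\cap K=C$, and assume that the automorphisms of $K$ induced by $N$
normalize $A$. Then there is an $N$-equivariant bijection $\theta\mapsto\theta^*$ from
$\Irr_A(K)$ to $\Irr(C)$ such that $\theta^*$ lies under $\theta$ and
$$[\theta]=[\theta^*]\quad\text{on}\quad KN_\theta/K\cong N_\theta/C.$$
\end{thm}

\begin{proof}
In Steps 1 and 2, we assume that $A$ is a nontrivial elementary abelian $p$-group, and we use
Glauberman's bijection, which is clearly $N$-equivariant. Fixing $\theta$, we may assume that
$N=N_\theta$ and $G=KN$.

\smallskip
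\emph{Step 1. The quotient $[\theta][\theta^*]^{-1}$ is realized on a $kA$-module $M$.}

Choose projective representations $\cP$ of $G$ and $\cP^*$ of $N$ associated with $\theta$ and
$\theta^*$. By \eqref{norm}, we may assume that their factor sets $\alpha$ and $\alpha^*$ take
values in the roots of unity of $p'$-order. Their images then generate finite groups, so we can
write them over $\mathcal O$ and reduce modulo $p$. We keep the same names for the reductions.
Their underlying spaces $V$ and $W$ are simple modules for $kK$ and $kC$ respectively, and
$$M=\Hom_{kC}(W,V)$$
has dimension $[\theta_C,\theta^*]$, which is prime to $p$.

Since $\theta$ is $A$-invariant, there is a unique homomorphism $\rho:A\to\GL(V)$ with
$\rho(a)\cP(x)\rho(a)^{-1}=\cP(a(x))$ for $x\in K$. Indeed, Schur's lemma provides each
$\rho(a)$ up to a scalar, and $H^1(A,k^\times)$ and $H^2(A,k^\times)$ vanish because $k^\times$
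is uniquely $p$-divisible. As $\rho(A)$ commutes with $\cP(C)$, composition makes $M$ a
$kA$-module.

The group $S=N/C$ acts on $A$ by conjugation. For $s=gC\in S$, the uniqueness of $\rho$ gives
$\cP(g)\rho(a)\cP(g)^{-1}=\rho(s(a))$. Therefore
$$T(s)f=\cP(g)\,f\,\cP^*(g)^{-1}\qquad(f\in M)$$
defines a projective representation of $S$ as in Lemma \ref{jordan}, whose factor set $\beta$
is the reduction of $\alpha/\alpha^*$. If $\beta$ is a coboundary, then so is
$\alpha/\alpha^*$, by lifting $k^\times$ to the roots of unity of $p'$-order.

\smallskip
\emph{Step 2. The module $\End_k(M)$ has exactly one generic block of size $1$.}

Write $W\cong kCe$ for a primitive idempotent $e\in kC$. Then $M\cong eV$ as $kA$-modules.
Since $\End_k(V)$ is an $A$-invariant factor of the semisimple algebra $kK$, the $kA$-module
$\End_k(M)\cong e\End_k(V)e$ is a direct summand of
$$e(kK)e=e(kC)e\oplus e\,k[K\setminus C]\,e .$$
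The first term on the right is $ke$. The second is a direct summand of the permutation module
$k[K\setminus C]$, because $A$ fixes $e$. So all generic blocks of the second term have size
$p$ by Lemma \ref{free}. Thus $\End_k(M)$ has at most one generic block of size $1$, and its
other blocks have size $p$. As its dimension is prime to $p$, the block of size $1$ does occur.

Lemma \ref{jordan}, applied with $M'$ the dual of $M$, now gives $d=1$.
Hence $[\theta]=[\theta^*]$.

\smallskip
\emph{Step 3. The general case.}

We use induction on $|A|$, the case $A=1$ being trivial. Let $P>1$ be an elementary abelian
characteristic subgroup of $A$, and put $C_1=\CC_K(P)$ and $N_1=C_1N$. Then $N_1\cap K=C_1$, and
$N_1$ normalizes $P$. So the case already proved applies to $P$ and $N_1$. Glauberman's
bijection $\Irr_P(K)\to\Irr(C_1)$ commutes with $A$, and hence maps $\Irr_A(K)$ onto
$\Irr_A(C_1)$. Compose it with the bijection $\Irr_A(C_1)\to\Irr(C)$ given by induction for
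$C_1\NM N_1$, the subgroup $N$, and the image of $A/P$ in $\Aut(C_1)$. Since
$(N_1)_\theta=C_1N_\theta$, the composite has all the required properties.
\end{proof}

\subsection{Replacing an operator group by an involution}
The following lemma lets us apply Theorem \ref{dade} when $Q$ is not solvable.

\begin{lem}\label{involution}
Let $Q$ act coprimely on a group $K$ of odd order, put $C=\CC_K(Q)$, and assume that
$[K,K]\le C\cap\ZZ(K)$. Then there is $A\le\Aut(K)$ of order at most $2$ such that
$\CC_K(A)=C$ and $\Irr_A(K)=\Irr_Q(K)$. Moreover, $A$ is centralized by the normalizer of the
image of $Q$ in $\Aut(K)$.
\end{lem}

\begin{proof}
By the Baer trick \cite[Lemma 4.37]{I2008}, the operation $x+y=xy[x,y]^{-1/2}$ makes $K$ an
abelian group. Subgroups and automorphisms of $K$ are also additive, commutation is biadditive,
and $xy=x+y+\frac12[x,y]$. By Fitting's theorem \cite[Theorem 4.34]{I2008}, we have
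$K=C\oplus D$, where $D$ is additively generated by the elements $x^q-x$ with $x\in K$ and
$q\in Q$. For $c\in C$, the map $x\mapsto[c,x]$ is additive and constant on $Q$-orbits, so it
kills $D$. Define
$$\sigma(c+y)=c-y\qquad(c\in C,\ y\in D).$$
Then $\sigma$ preserves sums, fixes all commutators and satisfies
$[\sigma(x),\sigma(x')]=[x,x']$. So $\sigma\in\Aut(K)$. Put $A=\langle\sigma\rangle$. Since $|K|$
is odd, $\CC_K(A)=C$. An automorphism normalizing the image of $Q$ preserves $C$ and $D$, and so
commutes with $\sigma$.

Let $\theta\in\Irr(K)$ and $Y=\ZZ(\theta)=\{y\in K:[y,K]\le\ker\theta\}$. Since $K/Y$ is abelian,
$\theta$ vanishes off $Y$ \cite[Corollary 2.30 and Theorem 2.31]{I1976}. Also
$\theta_Y=\theta(1)\mu$ for a linear character $\mu$, which is additive because it kills
$[Y,Y]$. Let $E$ be either $Q$ or $A$. As $E$ centralizes $[K,K]$, it stabilizes $Y$. By
Fitting's theorem for $Y$, the elements $y^g-y$ with $y\in Y$ and $g\in E$ additively generate
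$Y\cap D$. Thus $\theta$ is $E$-invariant if and only if $\mu$ is trivial on $Y\cap D$. This
condition is the same for $Q$ and for $A$.
\end{proof}

%%%----------------------------------------------------------
\section{Proof of Theorems A and B}

Both theorems are the case $Z=1$ of the following statement, which is
\cite[Theorem 3.1]{CJ2024}. Note that $Z\NN_G(Q)=\NN_G(QZ)$ by the Frattini argument.

\begin{thm}\label{main}
Let $(G,Z,\lambda)$ be a character triple, where $G$ is $\pi$-separable and $Z$ is a
$\pi$-group, and let $Q\le G$ be a $\pi'$-subgroup. Then
$$|\I(G|Q,\lambda)|\le|\I(Z\NN_G(Q)|Q,\lambda)|,$$
with equality if \eqref{star} holds.
\end{thm}

\begin{proof}
The argument is by induction on $|G:Z|$, and there is nothing to prove if $G=Z$.

\smallskip
\emph{Step 1. Reduction to central $Z$.}

Represent $[\lambda]$ by a factor set $\alpha$ as in \eqref{norm}. It defines a central
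extension $G^*$ of $G/Z$ by the $\pi$-group $Z^*$ of $|Z|^2$-th roots of unity, and the linear
character $\lambda^*:z\mapsto z^{-1}$ of $Z^*$ satisfies $[\lambda^*]=[\lambda]$. Let $Q^*$ be a
complement to $Z^*$ in the preimage of $QZ/Z$. The groups $Z\NN_G(Q)$ and $\NN_{G^*}(Q^*)$ are
the preimages of $\NN_{G/Z}(QZ/Z)$. So, by Lemma \ref{transport}, neither side of the inequality
changes when we pass to $G^*$.

By Hall's theorems for $\pi$-separable groups, each $\pi'$-subgroup of $G/Z$ containing $QZ/Z$
is the isomorphic image of a $\pi'$-subgroup of $G$ containing $Q$. Hence \eqref{star} holds for
$Q$ in $G$ if and only if it holds for $QZ/Z$ in $G/Z$, and likewise for $Q^*$.

We may therefore assume that $Z\le\ZZ(G)$. Put $N=\NN_G(Q)$, and choose a chief factor $K/Z$ of $G$.

\smallskip
\emph{Step 2. The case where $K/Z$ is a $\pi'$-group.}

Here $K=Z\times L$ for a normal $\pi'$-subgroup $L>1$ of $G$. If $L\le Q$, then by (P2) and the
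remark after (P4), both counts can be computed in $G/L$. Condition \eqref{star} passes to $Q/L$,
and induction applies.

If $L\not\le Q$, then $\I(G|Q)$ is empty and the inequality is clear. Under \eqref{star}, we
have $Q<\NN_{QL}(Q)=Q(L\cap N)$. So $Q$ does not contain the normal $\pi'$-subgroup $L\cap N$
of $N$, and $\I(N|Q)$ is empty too.

\smallskip
\emph{Step 3. The case where $K/Z$ is a $\pi$-group.}

Put $C=\CC_K(Q)=N\cap K$. If $Q$ is solvable, let $A$ be its image in $\Aut(K)$. Otherwise $|Q|$
is even by the Feit--Thompson theorem, so $K$ has odd order and is solvable by the same theorem.
Then $K/Z$ is abelian, so $[K,K]\le Z\le C\cap\ZZ(K)$, and we take $A$ from Lemma \ref{involution}.

In both cases, Theorem \ref{dade} yields an $N$-equivariant bijection $\theta\mapsto\theta^*$
from $\Irr_Q(K)$ to $\Irr(C)$ with $[\theta]=[\theta^*]$. Since $\theta^*$ lies under $\theta$
and $Z$ is central, $\theta$ lies over $\lambda$ exactly when $\theta^*$ does. Let $\mathscr A$
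represent the $N$-orbits on the members of $\Irr_Q(K)$ over $\lambda$. As
$|G_\theta:K|<|G:Z|$, the inductive hypothesis applies to each triple $(G_\theta,K,\theta)$, and
we obtain
\begin{align*}
|\I(G|Q,\lambda)|
&=\sum_{\theta\in\mathscr A}|\I(G_\theta|Q,\theta)|
   &&\text{by Lemma \ref{count}}\\
&\le\sum_{\theta\in\mathscr A}|\I(KN_\theta|Q,\theta)|
   &&\text{by induction}\\
&=\sum_{\theta\in\mathscr A}|\I(N_{\theta^*}|Q,\theta^*)|
   &&\text{by Lemma \ref{transport}}\\
&=|\I(N|Q,\lambda)|
   &&\text{by Lemma \ref{count} for } C\NM N.
\end{align*}
If \eqref{star} holds in $G$, then it holds in each $G_\theta$, and the second line is an equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Condition \eqref{star} is vacuous for a Hall $\pi'$-subgroup, so Theorem \ref{thm:B} gives the
middle equality. By the definition of vertices, $\I(G|Q)$ consists of the members of $\I(G)$
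whose degree is a $\pi$-number. Restriction to $G^0$ maps $\mathrm{X}_\pi(G)$ bijectively onto
this set \cite[Theorem 3.14]{I2018}. Finally, $\NN_G(Q)/Q$ is a $\pi$-group, so (P2) identifies
$\I(\NN_G(Q)|Q)$ with $\Irr(\NN_G(Q)/Q)$.
\end{proof}

%%%----------------------------------------------------------
\end{document}
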